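\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\sP}{\mathscr P}
\newcommand{\sU}{\mathscr U}
\newcommand{\sX}{\mathscr X}
\newcommand{\Hyp}{\mathrm{Hyp}}
\newcommand{\spe}{\mathrm{sp}}

\title[A short proof of the $p$-adic GKZ comparison theorem]
{A Short Proof of the Comparison Theorem for $p$-adic GKZ
Hypergeometric $\mathcal D$-Modules and Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu and Zhang proved that the $p$-adic GKZ hypergeometric complex computes
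the hypergeometric arithmetic $\cD$-module when the parameter is
$p$-adically semi-nonresonant. We give a short proof that needs neither
toric resolutions nor logarithmic isocrystals. The integral of the
Poincar\'e lemma, taken along the cocharacter of each facet, gives an
explicit deformation retraction of the twisted de Rham complex of the torus
onto the hypergeometric complex.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{The GKZ hypergeometric system}
Fix an integer $n\times N$ matrix $A=(w_{ij})$ of rank $n$. Write
$w_1,\dots,w_N$ for its columns and put $F=\sum_j x_jt^{w_j}$. Let
$\delta\subset\mathbb R^n$ be the cone spanned by the columns. The primitive
integral linear forms $H_1,\dots,H_s$ of its facets are normalized by
\[
\delta=\{v: H_1(v)\ge0,\dots,H_s(v)\ge0\}.
\]
The integrals of $t^\gamma e^F\,dt/t$ satisfy the hypergeometric system of
Gelfand, Kapranov and Zelevinsky \cite{GKZ}. The twisted de Rham complex
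behind these integrals can be built from all monomials $t^v$, or only from
those with $v\in\delta$. This paper compares the two choices in the $p$-adic
setting.

\subsection{The $p$-adic GKZ hypergeometric complex}
Let $K/\Q_p$ be a finite extension containing a root $\pi$ of
$\pi^{p-1}=-p$, with $|p|=p^{-1}$. Formal schemes are taken over its ring of
integers. Throughout, $v\in\Z^n$ and $k\in\Z_{\ge0}^N$, and $|v|$, $|k|$
denote $\ell^1$-norms. The operators
\[
E_i=t_i\partial_{t_i}+\gamma_i+\pi\sum_{j=1}^N w_{ij}x_jt^{w_j}
\qquad(1\le i\le n)
\]
commute with each other. If they act on a space or sheaf $X$, we write
$C^\bullet_\gamma(X)$ for the complex of exterior forms in the $dt_i/t_i$
with coefficients in $X$ and differential
$d=\sum_i\frac{dt_i}{t_i}\wedge E_i$.

Let $L^\dagger$ consist of the series $\sum_{k,\,v\in\delta}a_{k,v}x^kt^v$
over $K$ with $|a_{k,v}|\le C\eta^{|k|+|v|}$ for some $C$ and some $\eta<1$.
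Fu, Li, Wan and Zhang \cite{FLWZ} introduced the complex
$C^\bullet_\gamma(L^\dagger)$. With $\partial_{x_j}$ acting as
$\partial_{x_j}+\pi t^{w_j}$, it determines a complex
$C^\bullet_\gamma(\cL^\dagger)$ of coherent modules over
$\cD^\dagger:=\cD^\dagger_{\sP^N,\Q}({}^\dagger\infty)$, where $\sP^N$ is
formal projective space.

\subsection{The $p$-adic GKZ hypergeometric $\cD$-module}
Let $\gamma\in\Z_p^n$. Let $Z$ be the complement of
$\mathbb T^n\times\mathbb A^N$ in the special fiber of $\sP^n\times\sP^N$,
and let $\rho$ be the projection to $\sP^N$. Tensoring the Kummer isocrystal
of $\gamma$ with the pull-back of the Dwork isocrystal by $F$ gives the
overconvergent isocrystal
\[
\mathcal E=\Big(\cO_{\sP^n\times\sP^N,\Q}({}^\dagger Z),\quad
\nabla(1)=\sum_i\gamma_i\frac{dt_i}{t_i}+\pi\,dF\Big).
\]
The hypergeometric $\cD$-module is $\Hyp_\gamma=\rho_+\mathcal E[-n]$.

A number $\alpha\in K$ is \emph{non-Liouville} if for each $r>1$ there is a
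constant $C_r$ with $|\alpha-m|^{-1}\le C_rr^{|m|}$ for all integers
$m\ne\alpha$. The parameter $\gamma$ is \emph{$p$-adically semi-nonresonant}
if every $H_b(\gamma)$ is non-Liouville and none is a positive integer. We
prove the main theorem of Liu and Zhang \cite[Theorem 0.5]{LZ} in its full
generality.

\begin{thm}\label{main}
If $\gamma\in\Z_p^n$ is $p$-adically semi-nonresonant, then the canonical
morphism
\[
\theta:C^\bullet_\gamma(\cL^\dagger)\longrightarrow\Hyp_\gamma
\]
of \ref{canon} is a quasi-isomorphism.
\end{thm}

Algebraic counterparts are due to Schulze--Walther \cite{SW},
Adolphson--Sperber \cite{AS} and Fu \cite{Fu}. On the $p$-adic side,
Miyatani \cite{Miy} treated hypergeometric equations in one variable, Li
\cite{Li} compared Dwork cohomology with rigid cohomology for a single
Laurent polynomial, and Caro--Tsuzuki \cite[\S1.1]{CT} compared logarithmic
and rigid cohomology along normal crossing divisors.

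The only earlier proof of Theorem \ref{main} that we know is the one in
\cite{LZ}. It has two parts, and we shorten both.

The first part \cite[1.8, 2.1--2.4]{LZ} identifies the sheaf $\cL^\dagger$
and constructs $\theta$. It uses a resolution of a toric compactification,
logarithmic isocrystals, and several results of \cite{FLWZ}. Here $\theta$ is
defined by adjunction, and $\cL^\dagger$ is identified by regrouping a
convergent series (Proposition \ref{sections}).

The second part \cite[3.3--3.7]{LZ} filters the complex by a chain of cones.
On each quotient it splits $F$ in two, proves that a truncated exponential is
continuous and invertible, conjugates to an auxiliary complex, and contracts
that complex by a second estimate. Here the homotopy is written down
directly, as the integral \eqref{G}. One differentiation verifies it, and one
estimate shows that it preserves overconvergence. No result of \cite{LZ} or
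\cite{FLWZ} is used.

Several ideas are borrowed. Treating the facets in turn, by contracting forms
against their normal vectors, is the method of Adolphson and Sperber
\cite[Lemma 2.6]{AS}, which \cite{LZ} also follows. The observation that,
modulo a half-space, the exponential series applied to $t^v$ stops in degree
$O(|v|)$ comes from \cite[Lemma 3.5]{LZ}. Our integral is the classical one
from the Poincar\'e lemma, and it is a closed form for an inverse operator
implicit in \cite{LZ}. The tensor product in Proposition \ref{sections} is
standard in the algebraic theory \cite{Ado,MMW}, and the corresponding
presentations of $L^\dagger$ occur in \cite{FLWZ,LZ}.

Section \ref{s1} lists the general facts we quote and writes $\cD^\dagger$
and $\Hyp_\gamma$ in coordinates. Section \ref{s2} shows that $\theta$ is an
inclusion of complexes of series. Section \ref{s3} retracts the larger
complex onto the smaller one.

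\section{Arithmetic $\cD$-modules}\label{s1}

\subsection{General facts}
Let $\sX$ be a smooth formal scheme and $T$ a divisor of its special fiber.
Let $W$ run over the strict neighborhoods of the tube of the complement of
$T$, and let $\spe$ denote specialization. We use the following facts.
\begin{itemize}
\item[(A)] $\cO_{\sX,\Q}({}^\dagger T)=\varinjlim_W\spe_*\cO_W$
\cite[4.3.2]{Ber96}.

\item[(B)] On an affine open $\sU$ with coordinates $z$, the sections of
$\cD^\dagger_{\sX,\Q}({}^\dagger T)$ are the series
$\sum a_k\partial_z^{[k]}$ whose coefficients are analytic on a common
$W\cap\spe^{-1}\sU$ and satisfy $|a_k|\le C\eta^{|k|}$ there, for some $C$
and some $\eta<1$. Here $\partial^{[k]}=\partial^k/k!$. Such a series acts
term by term on an overconvergent isocrystal. See
\cite[2.4.4, 4.2.5, 4.4]{Ber96}; the series are written out in
\cite[1.1]{FLL}.

\item[(C)] For a smooth morphism $\rho$ of relative dimension $n$, the
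Spencer resolution identifies $\rho_+\mathcal E[-n]$ with $R\rho_*$ of the
relative de Rham complex of $\mathcal E$ \cite[4.2.1]{Ber02}.

\item[(D)] The ring $D^\dagger=\Gamma(\sP^N,\cD^\dagger)$ consists of the
series $\sum a_{l,k}x^l\partial_x^{[k]}$ over $K$ with
$|a_{l,k}|\le C\eta^{|l|+|k|}$ for some $C$ and some $\eta<1$. The coherent
sheaf attached to a finitely presented $D^\dagger$-module $X$ is
$\cD^\dagger\otimes_{D^\dagger}X$. See \cite{Huy}, in particular 5.3.3.

\item[(E)] The structure sheaf of an affinoid has no higher cohomology
\cite[8.2]{BGR}. A finite module over an affinoid algebra is a Banach module
for the quotient norm given by any finite set of generators
\cite[3.7.3, 6.1.1]{BGR}.
\end{itemize}

\subsection{Rings of series}\label{rings}
From now on $\sU$ is either $\sP^N$ or an affine open subset of one of its
standard charts. The radius $r>1$ runs over $p^\Q$, and direct limits are
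taken as $r\to1$. Let $B_r$ be the ring of functions on the affinoid
\[
U_r=\spe^{-1}(\sU)\cap\{|x_1|,\dots,|x_N|\le r\},
\]
and let $|\cdot|_r$ be its spectral norm. Put
\[
M_r=\Big\{\sum_{v\in\Z^n}a_vt^v: a_v\in B_r,\ |a_v|_r\,r^{|v|}\to0\Big\},
\qquad \Big\|\sum a_vt^v\Big\|_r=\max_v|a_v|_r\,r^{|v|}.
\]
This is the Banach algebra of functions on
$\{r^{-1}\le|t_i|\le r\}\times U_r$. Set $B=\varinjlim B_r$ and
$M=M(\sU)=\varinjlim M_r$. Let $L=L(\sU)\subset M$ consist of the series
supported in $\delta$, so that $L(\sP^N)=L^\dagger$. Finally, put
$\xi_j=\partial_{x_j}/\pi$ and
\[
T_r=\Big\{\sum_k a_k\xi^k: a_k\in B_r,\ |a_k|_r\,r^{|k|}\to0\Big\}.
\]
The next two lemmas are standard; we include their proofs for completeness.

\begin{lem}\label{operators}
$\cD^\dagger(\sU)=\varinjlim T_r$.
\end{lem}

\begin{proof}
We have $\partial_x^{[k]}=(\pi^{|k|}/k!)\,\xi^k$, and Legendre's formula
gives
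\begin{equation}\label{factorial}
(pm)^{-1}\le|\pi^m/m!|\le1\qquad(m\ge1).
\end{equation}
So we may replace $\xi^k$ by $\partial_x^{[k]}$. The claim is then (D) if
$\sU=\sP^N$, and (B) if $\sU$ lies in the chart with coordinates $x$.

Up to renumbering, any other chart has coordinates
$z=(1/x_1,x_2/x_1,\dots,x_N/x_1)$. By Taylor's formula,
$\partial_z^{[k]}=\sum_{|l|\le|k|}c_{kl}\,\partial_x^{[l]}$, where $c_{kl}$
is the coefficient of $\tau^k$ in $(x(z+\tau)-x(z))^l$. This is a polynomial
over $\Z$ of degree at most $3|k|$ in $z_1^{-1},z_2,\dots,z_N$, so
$|c_{kl}|_r\le r^{3|k|}$. The change of coordinates is an involution, and the
inverse matrix obeys the same bound. If $\eta r^3<1$, both matrices turn a
bound $C\eta^{|k|}$ on the coefficients into the bound $C(\eta r^3)^{|k|}$.
Hence (B) holds with $\partial_x^{[k]}$ in place of $\partial_z^{[k]}$.
\end{proof}

\begin{lem}\label{derham}
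Put $\cM=\rho_*\mathcal E$. Then $\cM(\sU)=M(\sU)$ and
$\Hyp_\gamma\cong C^\bullet_\gamma(\cM)$. The action of $\cD^\dagger(\sU)$
satisfies
\begin{equation}\label{action}
\Big(\sum_k a_k\xi^k\Big)\cdot t^v=\sum_k a_kt^{v+Ak}.
\end{equation}
\end{lem}

\begin{proof}
The affinoids $W_r=\{r^{-1}\le|t_i|\le r,\ |x_j|\le r\}$ are cofinal among
the strict neighborhoods for $Z$, so
$\mathcal E=\varinjlim\spe_*\cO_{W_r}$ by (A). Under both $\spe$ and
$\rho\circ\spe$, the preimage in $W_r$ of an affine open is affinoid. By (E),
the sheaf $\spe_*\cO_{W_r}$ is therefore $\rho_*$-acyclic. Its direct image
has sections $M_r$ over $\sU$. On noetherian spaces cohomology commutes with
direct limits, so $R\rho_*\mathcal E=\cM$ and $\cM(\sU)=M$.

The $dt_i/t_i$ are a basis of the relative $1$-forms with coefficients in
$\mathcal E$, and $\nabla_{t_i\partial_{t_i}}=E_i$. So (C) gives
$\Hyp_\gamma\cong C^\bullet_\gamma(\cM)$. Formula \eqref{action} follows from
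(B) and $\nabla_{\partial_{x_j}}t^v=\pi t^{v+w_j}$.
\end{proof}

\section{The $p$-adic GKZ hypergeometric complex}\label{s2}

\subsection{The canonical morphism}\label{canon}
By (D), the sheaf attached to $L^\dagger$ is
$\cL^\dagger=\cD^\dagger\otimes_{D^\dagger}L^\dagger$. (The next proposition
reproves that $L^\dagger$ is finitely presented.) The inclusion
$L^\dagger\subset\cM(\sP^N)$ extends uniquely to a $\cD^\dagger$-linear map
$\cL^\dagger\to\cM$. This map commutes with the $E_i$, and so defines
\[
\theta:C^\bullet_\gamma(\cL^\dagger)\longrightarrow
C^\bullet_\gamma(\cM)\cong\Hyp_\gamma .
\]
The morphism of \cite[2.4]{LZ} has the same source and target, is
$\cD^\dagger$-linear in each degree, and is the inclusion of series on global
sections. By uniqueness it equals $\theta$.

Let $S=\bigoplus_{v\in\delta\cap\Z^n}Kt^v$. It is a module over
$K[\xi]\subset D^\dagger$, with $\xi_jt^v=t^{v+w_j}$.

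\begin{prop}\label{sections}
For every $\sU$ as in \ref{rings}, the action map
\[
\mu:\cD^\dagger(\sU)\otimes_{K[\xi]}S\longrightarrow L(\sU)
\]
is bijective. Consequently $\theta$ is the sheafification of the inclusions
$C^\bullet_\gamma(L(\sU))\subset C^\bullet_\gamma(M(\sU))$.
\end{prop}

\begin{proof}
By Carath\'eodory's theorem, each $v\in\delta\cap\Z^n$ equals $A\lambda$ for
some real vector $\lambda\ge0$ supported on linearly independent columns.
Hence $|\lambda|\le c|v|$, with an integer $c\ge1$ depending only on $A$.
Taking integer parts of $\lambda$, we get
\[
v=g(v)+Ak(v),\qquad |k(v)|\le c|v|,
\]
where $g(v)$ lies in the finite set $J=\Z^n\cap A([0,1]^N)$. In particular,
the $t^g$ with $g\in J$ generate $S$ over $K[\xi]$.

View $T_r$ as a commutative affinoid algebra; this does not change its right
$K[\xi]$-module structure. Then $V_r=T_r\otimes_{K[\xi]}S$ is a finite
$T_r$-module, hence a Banach module by (E). By Lemma \ref{operators}, the
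source of $\mu$ is $\varinjlim V_r$.

Any $y\in V_r$ is a sum $\sum_{g\in J,\,k}a_{g,k}\xi^k\otimes t^g$ with
$|a_{g,k}|_r\,r^{|k|}\to0$. Its terms $a_{g,k}\otimes t^{g+Ak}$ tend to zero,
so they may be regrouped. Together with \eqref{action}, this gives
\[
y=\sum_v a_v\otimes t^v,\qquad \mu(y)=\sum_v a_vt^v,
\qquad\text{where } a_v=\sum_{g+Ak=v}a_{g,k}.
\]
If $\mu(y)=0$, then after decreasing $r$ all the $a_v$ vanish, and so $y=0$.
Conversely, a series $\sum_{v\in\delta}a_vt^v$ in $M_{r^c}$ is the image of
$\sum_v a_v\xi^{k(v)}\otimes t^{g(v)}\in V_r$. Thus $\mu$ is bijective.

The case $\sU=\sP^N$ gives $L^\dagger=D^\dagger\otimes_{K[\xi]}S$. Hence
$\cD^\dagger(\sU)\otimes_{D^\dagger}L^\dagger=L(\sU)$ for every $\sU$. These
opens form a basis, so the last assertion follows.
\end{proof}

\section{Proof of the comparison theorem}\label{s3}

Fix $\sU$, and assume that $\gamma$ is $p$-adically semi-nonresonant.

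\begin{prop}\label{retract}
There is a $B$-linear chain map
$\Pi:C^\bullet_\gamma(M)\to C^\bullet_\gamma(M)$ which is homotopic to the
identity, has image in $C^\bullet_\gamma(L)$, and restricts to the identity
on $C^\bullet_\gamma(L)$.
\end{prop}

\subsection{Integration along a cocharacter}
Let $H(v)=\sum_i\ell_iv_i$ be one of the forms $H_b$. Put $\alpha=H(\gamma)$
and $h_j=H(w_j)\in\Z_{\ge0}$. Let $M^H\subset M$ consist of the series
supported in $\{H\ge0\}$. It is stable under the $E_i$. Consider
\[
E=\sum_i\ell_iE_i=\Theta+\alpha+\pi\sum_jh_jx_jt^{w_j},
\]
where $\Theta$ is the derivation $t^v\mapsto H(v)t^v$.

For a finite sum $f=\sum_{\nu\ge1}f_\nu u^{\alpha-\nu}$ in formal symbols
$u^{\alpha-\nu}$, with coefficients in a $K$-vector space, define
\[
\int_0^1f\,\frac{du}{u}=\sum_{\nu\ge1}\frac{f_\nu}{\alpha-\nu}.
\]
The denominators are nonzero because $\alpha\notin\Z_{>0}$. By construction,
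\begin{equation}\label{ftc}
\int_0^1(u\partial_uf)\,\frac{du}{u}=\sum_\nu f_\nu=f|_{u=1}.
\end{equation}
Substitute $u^{\ell_i}t_i$ for $t_i$ in $t^\gamma e^{\pi F}t^v$, and divide
by $t^\gamma e^{\pi F}$. The result is the formal power series in $x$
\[
\Phi(t^v)=u^{H(v)+\alpha}\,t^v\exp\Big(\pi\sum_j(u^{h_j}-1)x_jt^{w_j}\Big).
\]
We discard its monomials in $M^H$ and integrate the others:
\begin{equation}\label{G}
G(t^v)=\sum_{k:\,H(v+Ak)<0}\frac{\pi^{|k|}}{k!}\,x^kt^{v+Ak}
\int_0^1u^{H(v)+\alpha}\prod_j(u^{h_j}-1)^{k_j}\,\frac{du}{u}.
\end{equation}

\begin{lem}\label{inverse}
The rule $G(\sum a_vt^v)=\sum a_vG(t^v)$ defines an endomorphism of $M$. It
vanishes on $M^H$, and on $M/M^H$ it induces the inverse of $E$.
\end{lem}

\begin{proof}
Put $m=-H(v)$. The sum \eqref{G} is empty if $m\le0$, so assume $m\ge1$. A
term vanishes if $k_j>0$ and $h_j=0$ for some $j$. Every other term has
$|k|\le\sum_jh_jk_j<m$, so the sum is finite. Each integrand is a
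$\Z$-linear combination of $u^{\alpha-1},\dots,u^{\alpha-m}$. Since $\alpha$
is non-Liouville, its integral has absolute value at most $C_rr^m$. Put
$w=\max_j|w_j|$, so that $\|x_jt^{w_j}\|_r\le r^{1+w}$. With
\eqref{factorial} we obtain
\[
\|G(t^v)\|_r\le C_r\,r^{m}\,r^{(1+w)m}\,r^{|v|}\le C_r\,r^{c|v|},
\qquad c=1+(2+w)\max_i|\ell_i|.
\]
Thus $G$ is a bounded map $M_{r^c}\to M_r$ for every $r$. As $c$ does not
depend on $r$, it is defined on all of $M$.

Extend $\Phi$ linearly over $K[x]$. We claim that each of $E\Phi(t^v)$,
$u\partial_u\Phi(t^v)$ and $\Phi(Et^v)$ equals
\[
\Big(H(v)+\alpha+\pi\sum_jh_ju^{h_j}x_jt^{w_j}\Big)\Phi(t^v).
\]
For the first two, differentiate the exponential. For the third, use
$\Phi(t^{v+w_j})=u^{h_j}t^{w_j}\Phi(t^v)$. After discarding the monomials in
$M^H$, all three are finite sums in the $u^{\alpha-\nu}$ with $\nu\ge1$. So
we may integrate, and \eqref{ftc} gives
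\[
EG(t^v)\equiv GE(t^v)\equiv\Phi(t^v)|_{u=1}=t^v\pmod{M^H}.
\]
The maps $EG$ and $GE$ are bounded from $M_{r^c}$ to $M_r$ and linear over
$B_{r^c}$. Hence these congruences extend from monomials to all series.
\end{proof}

\subsection{Proof of Proposition \ref{retract}}
For $H=H_b$, let $\iota$ be the contraction of forms defined by
$\iota(dt_i/t_i)=\ell_i$. Cartan's formula reads $d\iota+\iota d=E$. Let $G$
act on the coefficients of forms, and put
\[
\Pi_b=1-d\,G\iota-G\iota\,d .
\]
This is a chain map homotopic to the identity. It has three further
properties.
\begin{itemize}
\item[(i)] \emph{Its image lies in $C^\bullet_\gamma(M^{H_b})$.} On
$M/M^{H_b}$ the operator $G=E^{-1}$ commutes with every $E_i$, so $\Pi_b$
induces $1-G(d\iota+\iota d)=0$ on the quotient complex.

\item[(ii)] \emph{It is the identity on $C^\bullet_\gamma(M^{H_b})$.} This
subcomplex is stable under $d$ and killed by $G\iota$.

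\item[(iii)] \emph{It preserves $C^\bullet_\gamma(M^{H_a})$ for every $a$.}
The operators $d$ and $G\iota$ shift exponents of $t$ only by vectors
$Ak\in\delta$.
\end{itemize}
Since $L=\bigcap_bM^{H_b}$, the composite $\Pi=\Pi_s\cdots\Pi_1$ has the
required properties. (If $s=0$, then $L=M$ and $\Pi=1$.) \qed

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{retract}, the inclusion
$C^\bullet_\gamma(L(\sU))\subset C^\bullet_\gamma(M(\sU))$ is a homotopy
equivalence for every $\sU$. By Proposition \ref{sections}, its
sheafification is $\theta$. Sheafification is exact, so $\theta$ is a
quasi-isomorphism.
\end{proof}

\begin{thebibliography}{FLWZ23}

\bibitem[Ado94]{Ado}
A. Adolphson, \emph{Hypergeometric functions and rings generated by
monomials}, Duke Math. J. \textbf{73} (1994), 269--290.

\bibitem[AS12]{AS}
A. Adolphson and S. Sperber, \emph{$A$-hypergeometric systems that come from
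geometry}, Proc. Amer. Math. Soc. \textbf{140} (2012), 2033--2042;
arXiv:1007.4030.

\bibitem[Ber96]{Ber96}
P. Berthelot, \emph{$\mathcal D$-modules arithm\'etiques. I. Op\'erateurs
diff\'erentiels de niveau fini}, Ann. Sci. \'Ecole Norm. Sup. (4)
\textbf{29} (1996), 185--272.

\bibitem[Ber02]{Ber02}
P. Berthelot, \emph{Introduction \`a la th\'eorie arithm\'etique des
$\mathcal D$-modules}, Ast\'erisque \textbf{279} (2002), 1--80.

\bibitem[BGR84]{BGR}
S. Bosch, U. G\"untzer and R. Remmert, \emph{Non-Archimedean Analysis},
Grundlehren Math. Wiss. 261, Springer, 1984.

\bibitem[CT12]{CT}
D. Caro and N. Tsuzuki, \emph{Overholonomicity of overconvergent
$F$-isocrystals over smooth varieties}, Ann. of Math. (2) \textbf{176}
(2012), 747--813.

\bibitem[FLL26]{FLL}
L. Fu, X. Li and C. Liu, \emph{Arithmetic hypergeometric
$\mathcal D$-modules and exponential sums on reductive groups},
arXiv:2608.00470.

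\bibitem[FLWZ23]{FLWZ}
L. Fu, P. Li, D. Wan and H. Zhang, \emph{$p$-adic GKZ hypergeometric
complex}, Math. Ann. \textbf{387} (2023), 1629--1689.

\bibitem[Fu26]{Fu}
L. Fu, \emph{The stable GKZ hypergeometric $\mathcal D$-module},
arXiv:2602.16941.

\bibitem[GZK89]{GKZ}
I. M. Gelfand, A. V. Zelevinsky and M. M. Kapranov, \emph{Hypergeometric
functions and toral manifolds}, Funct. Anal. Appl. \textbf{23} (1989),
94--106.

\bibitem[Huy98]{Huy}
C. Huyghe, \emph{$\mathcal D^\dagger(\infty)$-affinit\'e des sch\'emas
projectifs}, Ann. Inst. Fourier \textbf{48} (1998), 913--956.

\bibitem[Li21]{Li}
P. Li, \emph{Exponential sums and rigid cohomology}, arXiv:2110.08694.

\bibitem[LZ26]{LZ}
C. Liu and H. Zhang, \emph{A comparison theorem for $p$-adic GKZ
hypergeometric $\mathcal D$-modules and complexes}, arXiv:2610.12918.

\bibitem[Miy22]{Miy}
K. Miyatani, \emph{Generalized hypergeometric arithmetic
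$\mathscr D$-modules under a $p$-adic non-Liouvilleness condition},
Proc. Amer. Math. Soc. \textbf{150} (2022), 3215--3229.

\bibitem[MMW05]{MMW}
L. F. Matusevich, E. Miller and U. Walther, \emph{Homological methods for
hypergeometric families}, J. Amer. Math. Soc. \textbf{18} (2005), 919--941.

\bibitem[SW09]{SW}
M. Schulze and U. Walther, \emph{Hypergeometric D-modules and twisted
Gau\ss--Manin systems}, J. Algebra \textbf{322} (2009), 3392--3409.

\end{thebibliography}

\end{document}
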